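\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ex}{ex}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathscr P}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\sk}{\mathfrak s}
\newcommand{\wX}{\widetilde X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
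\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Degree Thresholds for the Segal--Bargmann Transform on Classical Matrix Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the range of degrees in which the complex-time Segal--Bargmann transform $\mathbf B_{s,\tau}$ on $\SO(N)$, $\SU(N)$, $\U(N)$ or $\Sp(N)$ is approximated by its free limit. On Laurent polynomials of degree at most $d$, normalized in $L^2$ of the limiting spectral measure, the error has exact order $d^3/N$ if $s<4$ and $d^2/N$ if $s\ge4$, as long as this quantity is bounded. Beyond that range the error diverges. We also obtain a convergent expansion of the squared error in powers of $1/N$, and we compute its limit for monomials of degree comparable to $\sqrt N$.
\end{abstract}

\tableofcontents

\section{Introduction}

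\subsection{The Segal--Bargmann transform and its free limit}

The Segal--Bargmann transform applies the heat operator to a function and continues the result analytically. Hall \cite{Hall} constructed it on compact Lie groups, Driver \cite{Driver} on groups of compact type, and Driver, Hall and Kemp \cite{DHK2} for complex time. We study the accuracy of its large-$N$ limit.

Let $K_N$ be one of $\SO(N)$, $\SU(N)$, $\U(N)$, or $\Sp(N)\subset \mathrm M_{2N}(\C)$. Give its Lie algebra the inner product $\frac N2\Tr(XY^*)$ in the orthogonal case and $N\Tr(XY^*)$ otherwise. Let $\Delta$ be the associated Laplacian and $\rho_s$ the heat kernel measure of $e^{s\Delta/2}$. We write $\tr$ for the trace normalized by $\tr I=1$, and measure matrices by $\tr(AA^*)^{1/2}$.

Throughout, $s>0$ and $|\tau-s|<s$. By \cite[Theorem 1.6]{DHK2}, the transform $\mathbf B_{s,\tau}$, applied entrywise, is unitary from $L^2(K_N,\rho_s)$ onto the holomorphic functions in $L^2(\mu_{s,\tau})$, where $\mu_{s,\tau}$ is a heat kernel measure on the complexification of $K_N$. On matrix coefficients it acts as $e^{\tau\Delta/2}$.

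For a Laurent polynomial $f$, put $f_N(A)=f(A)$. Chan \cite[Theorem 1.6]{Chan} proved, for $\SO(N)$, $\SU(N)$ and $\Sp(N)$, that there is a unique Laurent polynomial $\mathscr G_{s,\tau}f$, the same for each family, such that
\[
E_N(f):=\big\|\mathbf B_{s,\tau}f_N-[\mathscr G_{s,\tau}f]_N\big\|_{L^2(\mu_{s,\tau})}
\]
satisfies $E_N(f)^2=O(1/N^2)$. The map $\mathscr G_{s,\tau}$ is the \textbf{free Segal--Bargmann transform}. In this result $f$ is fixed, and the dependence of the constant on $f$ is not controlled.

\subsection{Main definitions and theorems}

Let $\nu_s$ be the limiting spectral measure of $\rho_s$ on the unit circle $\T$. The free transform is isometric on $L^2(\nu_s)$, in the sense that $\|[\mathscr G_{s,\tau}f]_N\|_{L^2(\mu_{s,\tau})}\to\|f\|_{L^2(\nu_s)}$. This is therefore the natural norm in which to ask for uniform estimates.

\begin{definition}
Let $\PP_d$ be the span of $u^{-d},\dots,u^d$, and set
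\[
\mathcal E_N(d)=\sup_{0\ne f\in\PP_d}\frac{E_N(f)}{\|f\|_{L^2(\nu_s)}},
\qquad
\gamma=\begin{cases}3,&s<4,\\ 2,&s\ge4.\end{cases}
\]
Put $\epsilon=-1/(2N)$ for $\Sp(N)$ and $\epsilon=1/N$ for the other groups.
\end{definition}

Our main result gives the exact order of the error.

\begin{theorem}\label{thm:main}
For every $L>0$ there are positive constants $c,C,N_0$, depending only on $s,\tau,L$, such that for each of the four families
\[
c\,\frac{d^\gamma}{N}\le \mathcal E_N(d)\le C\,\frac{d^\gamma}{N}
\qquad\text{whenever } N\ge N_0,\ d\ge2,\ d^\gamma\le LN .
\]
If $d_N^\gamma/N\to\infty$, then $\mathcal E_N(d_N)\to\infty$. In particular, $\mathcal E_N(d_N)\to0$ if and only if $d_N=o(N^{1/\gamma})$.
\end{theorem}

This extends the limit theorem to all of $L^2(\nu_s)$, with an optimal truncation.

\begin{cor}\label{cor:L2}
Let $\Pi_d$ be the orthogonal projection of $L^2(\nu_s)$ onto $\PP_d$. Then $E_N(\Pi_{d_N}f)\to0$ for every $f\in L^2(\nu_s)$ if and only if $d_N=O(N^{1/\gamma})$.
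\end{cor}

The upper bound comes from an expansion to all orders.

\begin{theorem}\label{thm:expansion}
For each family there are Hermitian forms $Q_p$ on Laurent polynomials, independent of $N$, and constants $A_p=A_p(s,\tau)$ with $A_p^{1/p}\to0$, such that for all $N$, $d\ge1$ and $f\in\PP_d$,
\[
E_N(f)^2=\sum_{p\ge2}\epsilon^pQ_p(f),\qquad |Q_p(f)|\le A_p\,d^{\gamma p}\,\|f\|^2_{L^2(\nu_s)} .
\]
The forms for $\SO(N)$ and $\Sp(N)$ coincide. For $\U(N)$ and $\SU(N)$, they vanish when $p$ is odd.
\end{theorem}

For monomials the critical degree is $\sqrt N$ for every $s$, and the error at that scale has an explicit limit. Let $\psi_s(w)=\int\frac{wu}{1-wu}\,\nu_s(du)$ for $|w|<1$, and define $h=(1/\tau-w\psi_s'(w))^{-1}$ almost everywhere on $\T$ by boundary values.

\begin{theorem}\label{thm:critical}
If $|\epsilon|\,d_N^2\to\kappa\in(0,\infty)$, then for each of the four families
\[
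\lim_{N\to\infty}E_N(u^{d_N})^2=\int_\T\int_{-1/2}^{1/2}\big|e^{\kappa xh(w)}-1\big|^2\,dx\,\nu_s(dw).
\]
The function $h$ is bounded and $\Real h>0$ almost everywhere.
\end{theorem}

Theorem \ref{thm:expansion} is proved in Section \ref{sec:estimates} and the other results in Section \ref{sec:proofs}. The additional step needed for $\SU(N)$ is in Section \ref{sec:SU}.

\begin{remark}
By unitarity, $\|\mathbf B_{s,\tau}^{-1}g_N-[\mathscr G_{s,\tau}^{-1}g]_N\|_{L^2(\rho_s)}=E_N(\mathscr G_{s,\tau}^{-1}g)$, so these results apply equally to the inverse transform. We do not claim that the constants are uniform in $s$ or $\tau$.
\end{remark}

\begin{remark}
The free transform for $\tau=s$ is due to Biane \cite{Biane2}. Convergence on $\U(N)$ for fixed $f$ and real $\tau$ was proved by Driver, Hall and Kemp \cite{DHK1} and, for $\tau=s$, by C\'ebron \cite{Cebron}. Ho \cite{Ho} found the integral kernel of the two-parameter limit. Expansions of heat kernel moments in $1/N$ appear in work of L\'evy \cite{Levy1} and Dahlqvist \cite{Dahlqvist}. Collins, Dahlqvist and Kemp \cite{CDK} bounded the error in the moments on $\U(N)$ by a polynomial in the degree.
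\end{remark}

\begin{remark}
We expand the error over gluings of a polygon, remove leaves, and sum over chains of edges. This follows the diagram method of Feldheim and Sodin \cite{FS} for Wigner and covariance matrices, and the reduction of maps to schemes in \cite{CMS}. The duality between orthogonal and symplectic expansions is classical; see \cite{MW} and, for heat kernels, \cite{Levy2}. In our setting the free transform is exactly the substitution that cancels the leaves, and the chains can be summed in closed form. For $s<4$, the support of $\nu_s$ has endpoints, near which all three edges at a trivalent vertex can be large. For $s\ge4$, a parity constraint prevents this. That is the origin of the two exponents.
\end{remark}

\section{Background}

We collect here the matrix identities and the facts about $\nu_s$ that we need. The letters $c,C$ denote positive constants depending only on $s$ and $\tau$, unless stated otherwise.

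\subsection{Magic formulas}

Sums over $X$ run over an orthonormal basis of the Lie algebra, and $\wX$ is the left-invariant vector field of $X$, so that $\Delta=\sum\wX^2$. Let $A^\dagger$ be the transpose for $\SO(N)$ and the symplectic transpose for $\Sp(N)$. This is a trace-preserving anti-automorphism with $X^\dagger=-X$. By \cite[Propositions 3.2 and 5.3]{Chan},
\begin{equation}\label{eq:magic}
\sum_XXAX=-\tr(A)I+\epsilon A^\dagger,\qquad \sum_X\tr(XA)X=\epsilon^2(A^\dagger-A).
\end{equation}
For $\U(N)$ the same formulas hold without the terms containing $A^\dagger$ \cite[Proposition 3.1]{DHK1}.

\subsection{The limiting spectral measure}

Define
\begin{gather*}
y(z)=\frac12\,\frac{1+z}{1-z},\quad R_w(u)=y(wu),\quad \phi_t(z)=ze^{ty(z)},\quad q(z)=\frac z{(1-z)^2},\quad \ell_t=1+tq,\\
S(\alpha)=\int_0^1e^{2\alpha a}\,da,\qquad T(z)=\frac{|1-z|^2}{S(\log|z|)},\qquad \Omega=\{z\ne0:T(z)>s\}.
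\end{gather*}
Then $z\phi_t'/\phi_t=\ell_t$, $y(1/z)=-y(z)$, $T(1/z)=T(z)$, and
\begin{equation}\label{eq:T}
|q(z)|\le1/T(z),\qquad \log|\phi_s(z)|=\big(1-s/T(z)\big)\log|z| .
\end{equation}

We use the following results of Biane \cite{Biane1,Biane2}; see \cite[Section 2]{HK} for a summary and \cite[Theorem 4.1]{DHK3} for the description by $T$. The measure $\nu_s$ is symmetric under conjugation. Its support is $\T$ if $s\ge4$. If $s<4$, it is the arc through $1$ with endpoints $w_\pm=e^{\pm i\theta_s}$, where $\theta_s=\frac12\sqrt{s(4-s)}+\arccos(1-s/2)$. The function $\phi_s$ maps $\Omega\cup\{0,\infty\}$ conformally onto $\widehat\C\setminus\supp\nu_s$. Its inverse $\chi$ satisfies $y(\chi(w))=\int R_w\,d\nu_s$, and the restriction of $\chi$ to the open unit disk extends continuously to the closed disk. On $\T$, the symbol $\chi$ denotes these boundary values. Thus $\nu_s$ has density $\varrho=2\Real y(\chi)=(1-|\chi|^2)/|1-\chi|^2$ with respect to $d\theta/2\pi$.

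Put $\varpi(w)=|1+w|^{1/3}$ if $s=4$, and $\varpi=1$ otherwise. For $s<4$ put
\[
\Phi(\zeta)=\frac{1+iJ(\zeta)}{1-iJ(\zeta)},\qquad J(\zeta)=\frac{\zeta+\zeta^{-1}}2\tan\frac{\theta_s}2 .
\]
This maps the unit disk conformally onto $\widehat\C\setminus\supp\nu_s$, with $\Phi(\pm1)=w_\pm$ and $\Phi(-\zeta)=1/\Phi(\zeta)$. Near $\T$,
\begin{equation}\label{eq:Phi}
|\Phi(\zeta)-\Phi(\zeta')|\asymp|\zeta-\zeta'|\,|1-\zeta\zeta'| .
\end{equation}
The zero and pole of $\Phi$ in the disk are $\mp ir_0$ for some $r_0\in(0,1)$. We let $B(\zeta)=(\zeta^2+r_0^2)/(1+r_0^2\zeta^2)$.

\begin{lemma}\label{lem:chi}
\begin{enumerate}
\item The function $\chi$ is H\"older continuous of order $1/3$ on the closed disk, and continues holomorphically across all but finitely many points of $\T$.
\item We have $\varrho\le C\varpi$, and $\varrho\ge c\varpi$ if $s\ge4$. If $s=4$, then $\chi(-1)=-1$.
\item If $s<4$, then $\chi\circ\Phi$ continues holomorphically across $\T$, with nonzero derivative at $1$, and $\varrho(\Phi(\zeta))\asymp|1-\zeta^2|$ on $\T$.
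\end{enumerate}
\end{lemma}

\begin{proof}
The boundary values $z=\chi(w)$ lie in a compact subset of $\C\setminus\{0,1\}$ and satisfy $\phi_s(z)=w$. The critical points of $\phi_s$ solve $z+1/z=2-s$. They are simple, except for the double critical point $-1$ when $s=4$. So near each $w_0\in\T$, the function $\chi$ is holomorphic in $(w-w_0)^{1/n}$ for some $n\le3$, with $n=1$ away from the critical values. This proves (1).

For $s\le4$, the critical points $z_\pm=e^{\pm i\arccos(1-s/2)}$ lie on $\partial\Omega$ and have critical values $w_\pm$, where $z_\pm=w_\pm=-1$ if $s=4$. Hence $\chi(w_\pm)=z_\pm$. For $s<4$, $(\Phi-w_\pm)^{1/2}$ is a local coordinate at $\zeta=\pm1$, which gives the first assertion of (3). The upper bounds on $\varrho$ follow from these regularity statements.

Finally let $w\in\supp\nu_s$ and $z=\chi(w)=e^{\alpha+i\varphi}$, so that $\varrho(w)\asymp|\alpha|$. Since $z\in\partial\Omega$, we have $T(z)=s$, that is, $2\cosh\alpha-2\cos\varphi=s\sinh\alpha/\alpha$. Therefore $|2-2\cos\varphi-s|\le C\alpha^2$. If $s>4$, this bounds $|\alpha|$ below. If $s\le4$, it gives $|z-z_\pm|\le C|\alpha|$ for one choice of sign. Then $|w-w_\pm|\le C\alpha^2$ for $s<4$, and $|w+1|\le C|\alpha|^3$ for $s=4$. These are the lower bounds.
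\end{proof}

\subsection{Notation and definitions}\label{sec:notation}

Fix a small $\eta_0>0$ and let $0<\eta\le\eta_0$. We treat two cases in parallel.

\smallskip\noindent\textbf{Case I} (any $s$). Here $\|f\|^2=\int_\T|f|^2\varpi\,d\theta$ and $\gamma_*=2$. The contour $\Gamma_\eta$ consists of the circle $|w|=e^{-\eta}$, counterclockwise, and the circle $|w|=e^\eta$, clockwise.

\smallskip\noindent\textbf{Case II} ($s<4$). Here $\|f\|=\|f\|_{L^2(\nu_s)}$ and $\gamma_*=3$. The contour $\Gamma_\eta$ is the image under $\Phi$ of the counterclockwise circle $|\zeta|=e^{-\eta}$.

\smallskip
For $s\ge4$, the norm of Case I is equivalent to that of $L^2(\nu_s)$. Let $\Gamma^*$ consist of a small counterclockwise circle about $0$ and its image under $w\mapsto1/w$. We take it small enough that on $\Gamma^*$ we have $T(\chi(w))>2s$ and $\big|\log|\phi_t(\chi(w))|\big|>1$ for all $|t|\le2s$. Each $\Gamma_\eta$ is homologous to $\Gamma^*$ in $\C\setminus(\{0\}\cup\supp\nu_s)$. We abbreviate $\frac{dw}{2\pi iw}$ to $[dw]$.

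\begin{lemma}\label{lem:growth}
Let $d\ge1$ and $f\in\PP_d$. In Cases I and II respectively, the integrals
\[
\int_{\Gamma_\eta}|f(1/w)|^2\varpi(w)\,|dw|,\qquad \int_{|\zeta|=e^{-\eta}}|f(1/\Phi(\zeta))\Phi'(\zeta)|^2\,|d\zeta|
\]
are at most $Ce^{Cd\eta}\|f\|^2$. Moreover, $|f|\le C^d\|f\|$ on $\Gamma^*$.
\end{lemma}

\begin{proof}
In Case I consider the functions $w^df(w^{\pm1})$, multiplied by $(1+w)^{1/6}$ if $s=4$. In Case II consider $B^{d+2}f(1/\Phi)\Phi'$. These functions are holomorphic in the disk, and their $H^2$ norms are at most $C\|f\|$. In Case II this uses $|\Phi'|\asymp\varrho\circ\Phi$ on $\T$. Now use the monotonicity of integral means, the bound $|B|\ge e^{-C\eta}$ on $|\zeta|=e^{-\eta}$, and the local boundedness of point evaluation in $H^2$.
\end{proof}

Every Laurent polynomial satisfies $f(u)=\int_{\Gamma^*}f(1/w)R_w(u)\,[dw]$ near $\T$. For $|t|\le2s$ define
\begin{equation}\label{eq:G}
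(\G_tf)(u)=\int_{\Gamma^*}f(1/w)\,R_{\phi_t(\chi(w))}(u)\,[dw].
\end{equation}
Taking residues shows that $\G_t$ preserves $\PP_d$, is triangular with nonzero diagonal, and is holomorphic in $t$. Also $\G_s$ is the identity. Writing $f^\#(u)=\overline{f(1/\bar u)}$, we have $(\G_tf)^\#=\G_{\bar t}f^\#$.

Until the end of Section \ref{sec:estimates}, we define $E_N(f)$ using $\G_{s-\tau}$ in place of $\mathscr G_{s,\tau}$. We shall find that $E_N(f)^2=O(1/N^2)$, so the two maps agree by the uniqueness in Chan's theorem. For real $\tau$, this identity is the generating function formula of \cite{DHK1}.

\section{The Segal--Bargmann transform on $\SO(N)$, $\Sp(N)$ and $\U(N)$}

In this section we write the error as a sum over graphs and estimate each term. We take $t_1\in\{s,s-\tau\}$ and $t_2\in\{s,s-\bar\tau\}$, so that $t_j=s$ or $|t_j|<s$.

\subsection{Derivative formulas and gluings}

For Laurent polynomials $g_1,g_2$, let
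\[
M_{t_1,t_2}(g_1,g_2)=\exp\Big(\frac{t_1}2\Delta_1+\frac{t_2}2\Delta_2+s\sum_X\wX_1\wX_2\Big)\tr\big(g_1(A_1)g_2(A_2)\big)\Big|_{A_1=A_2=I},
\]
where subscripts indicate the variable being differentiated. The three operators commute and act on finite-dimensional spaces. By unitarity, $E_N(f)$ is the norm of $f_N-e^{-\tau\Delta/2}[\G_{s-\tau}f]_N$ in $L^2(\rho_s)$. Integration against $\rho_s$ amounts to applying $e^{s\Delta/2}$ and evaluating at $I$. Hence the product rule gives
\begin{equation}\label{eq:four}
E_N(f)^2=\sum_{t_1,t_2}\pm M_{t_1,t_2}(\G_{t_1}f,\G_{t_2}f^\#),
\end{equation}
with a minus sign when exactly one of $t_1,t_2$ equals $s$.

Put $\omega_z(a,b)=y(z)+\frac12\sgn(b-a)$. This equals $1/(1-z)$ for $a<b$, and $z/(1-z)$ for $a>b$.

\begin{lemma}[Derivative formula]\label{lem:derivative}
For $Y_1,\dots,Y_n$ in the Lie algebra and $w\ne1$,
\[
(\widetilde Y_1\cdots\widetilde Y_nR_w)(I)=\sum_{\sigma\in S_n}\omega_w(0,\sigma_1)\,\omega_w(\sigma_1,\sigma_2)\cdots\omega_w(\sigma_n,0)\,Y_{\sigma_1}\cdots Y_{\sigma_n}.
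\]
\end{lemma}

\begin{proof}
Let $v=w/(1-w)$. Then $R_w(A)=y(w)+(1+v)\sum_{k\ge1}v^k(A-I)^k$. Substitute $A=e^{x_1Y_1}\cdots e^{x_nY_n}$ and take the coefficient of $x_1\cdots x_n$. A word occurs once for each way of cutting it into increasing blocks. A cut is compulsory at a descent, which gives a factor $v$, and optional at an ascent, which gives $1+v$. The remaining factor is $(1+v)v$.
\end{proof}

\begin{definition}
A \textbf{gluing} $\g$ consists of a polygon with $2r\ge0$ consecutively numbered sides, a division of the sides into an initial segment (\emph{word 1}) and a final segment (\emph{word 2}), and a pairing of the sides. Each pair is declared \emph{twisted} or \emph{untwisted}, and its sides are identified in the same or in opposite directions, respectively. For $\U(N)$, only untwisted pairs are allowed. We place a \emph{mark} at each of the two corners where the words meet. If a word is empty, both marks are at the same corner.

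The identifications produce a connected graph with $r$ edges and $V$ vertices. Its \textbf{rank} is $p=r+1-V$. An edge is a \emph{cross edge} if its sides belong to different words; then we put $t_e=s$. It is a \emph{self edge} of word $j$ if both sides belong to word $j$; then $t_e=t_j$.
\end{definition}

Give each edge a \emph{time} in $[0,1]$. If the sides of word $j$ have times $a_1,\dots,a_n$, let $\pi_j=\prod_{k=0}^n\omega_{z_j}(a_k,a_{k+1})$, where $a_0=a_{n+1}=0$. Define
\[
W_\g(z_1,z_2)=\prod_{e\text{ twisted}}t_e\prod_{e\text{ untwisted}}(-t_e)\int_{[0,1]^r}\pi_1\pi_2 ,
\]
and $W_\g[g_1,g_2]=\iint_{\Gamma^*\times\Gamma^*}g_1(1/w_1)g_2(1/w_2)W_\g(w_1,w_2)\,[dw_1][dw_2]$.

\begin{prop}\label{prop:gluing}
We have $M_{t_1,t_2}(g_1,g_2)=\sum_\g\epsilon^{p(\g)}W_\g[g_1,g_2]$. If $|k|,|l|\le d$, then
\begin{equation}\label{eq:crude}
\sum_{\g\text{ with }r\text{ edges}}\big|W_\g[u^k,u^l]\big|\le\frac{(4sd^2)^r}{r!}.
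\end{equation}
\end{prop}

\begin{proof}
Expand the exponential, and write $1/r!$ as the volume of $\{0<a_1<\dots<a_r<1\}$. The $k$th factor contributes two derivatives in one direction $X$. Give both of them the time $a_k$, and apply Lemma \ref{lem:derivative}. The order of two consecutive letters is determined by their times unless they are paired. A factor $\frac12t_j\Delta_j$ yields each placement of its two letters twice. The two coefficients agree if the letters are not adjacent, and otherwise their average is obtained by using $\omega(a,a)$. Summing over the numberings of the pairs replaces the simplex by the cube.

It remains to sum the trace of a paired word over the basis elements. For $\SO(N)$,
\[
\sum_XX_{ab}X_{cd}=\epsilon(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}).
\]
Each vertex carries one free index, so each choice of twists contributes $N^{-1-r+V}=\epsilon^p$, with a minus sign for each untwisted pair. For $\U(N)$ the first term is absent. The same sum can be computed by eliminating one pair at a time using \eqref{eq:magic}, so for $\Sp(N)$ it is the same polynomial in $\epsilon$.

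The coefficients of the words in an $n$th derivative of $A^k$ at $I$ all have the same sign, and their absolute values sum to $|k|^n$. There are at most $2^r$ choices of twists. Hence the left side of \eqref{eq:crude} is at most $2^r\big(\frac s2(|k|+|l|)^2\big)^r/r!$.
\end{proof}

From now on, $M_p(f_1,f_2)$ denotes the coefficient of $\epsilon^p$ in $M_{t_1,t_2}(\G_{t_1}f_1,\G_{t_2}f_2)$.

\subsection{Reduction to skeletons}

A \emph{leaf} is an unmarked vertex of degree one. It comes from two adjacent sides of one word that form an untwisted pair. A gluing is \emph{reduced} if it has no leaves. It is a \textbf{skeleton} if every unmarked vertex has degree at least three.

Let $\omega_z^{*n}$ be the kernel of the $n$th power of the integral operator $\omega_z$ on $[0,1]$. For small $m$,
\begin{equation}\label{eq:resolvent}
\sum_{n\ge0}m^n\omega_z^{*(n+1)}(a,b)=e^{m(b-a)}\omega_{ze^m}(a,b).
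\end{equation}
Indeed, fix $0<a<1$ and call the left side $F(b)$. It solves $F(b)=\omega_z(a,b)+m\int F(v)\omega_z(v,b)\,dv$. Thus $F'=mF$ away from $a$, and $F$ has a unit jump at $a$, where it takes the mean of its one-sided limits. Also $F(0)=zF(1)$. These conditions determine $F$, and the right side satisfies them. The cases $a=0,1$ follow because both sides differ from $\omega_z$ by continuous functions.

\begin{lemma}[Removal of leaves]\label{lem:leaves}
For each $p$, as formal power series in $\xi$,
\[
\sum_{\g\text{ of rank }p}\xi^{r}W_\g\big(\phi_{\xi t_1}(z_1),\phi_{\xi t_2}(z_2)\big)=\sum_{\g\text{ reduced of rank }p}\xi^{r}W_\g(z_1,z_2).
\]
\end{lemma}

\begin{proof}
By inclusion--exclusion, the right side is a sum over all gluings together with a set of distinguished leaves, each weighted by $-1$. Deleting these leaves gives an arbitrary gluing of the same rank. Conversely, any number of distinguished leaves can be inserted consecutively at each factor $\omega_{z_j}(a_k,a_{k+1})$. Each contributes $m=\xi t_jy(z_j)$ and one more convolution. By \eqref{eq:resolvent}, the factor becomes $e^{m(a_{k+1}-a_k)}\omega_{z_je^m}(a_k,a_{k+1})$. The exponentials cancel along the word, and $z_je^m=\phi_{\xi t_j}(z_j)$.
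\end{proof}

Every reduced gluing arises from a unique skeleton, of the same rank, by subdividing each edge into a chain. Consider a skeleton edge whose sides lie in words $j$ and $j'$. Its \emph{arguments} are $(z,z')=(z_j,z_{j'})$ if it is twisted, and $(z,z')=(z_j,1/z_{j'})$ if it is untwisted. Since $\omega_z(b,a)=-\omega_{1/z}(a,b)$, summing over the length of the chain and integrating its interior times gives the measure $\pm\CC_{t_e}(z,z')$, where
\[
\CC_t(z,z')=t\,\delta(a-b)\,da\,db+\sum_{n\ge1}t^{n+1}(\omega_z\omega_{z'})^{*n}(a,b)\,da\,db .
\]
Here $a$ and $b$ are the times at the two ends, in the direction of the side in word $j$, and the sign is $+$ for a twisted edge. We write $\|\CC\|$ for the total variation.

\begin{lemma}\label{lem:chain}
Let $z,z'\in\Omega$ lie in a fixed compact subset of $\C\setminus\{0\}$, on which the constants may depend. Put $\alpha=\log|z|$ and $\alpha'=\log|z'|$. The $n$th term of $\CC_t$ has total variation at most $C|t|\lambda^n$, where
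\[
\lambda=\frac{|t|}{\sqrt{T(z)T(z')}}\,e^{-c(\alpha-\alpha')^2}.
\]
In particular, $\|\CC_t\|\le C/(1-\lambda)$ for $|t|\le s$. With $w=\phi_s(z)$, $w'=\phi_s(z')$ and $m=s(y(z)+y(z'))$,
\begin{equation}\label{eq:chain}
\CC_s=s\big(\delta(a-b)+me^{m(b-a)}\omega_{ww'}(a,b)\big)\,da\,db,\qquad
\|\CC_s\|\le C+C\frac{|1-zz'|}{|1-ww'|}.
\end{equation}
When $zz'=1$, these expressions are understood by continuity.
\end{lemma}

\begin{proof}
With $v=|zz'|$, direct integration gives
\[
\int_0^1|\omega_z\omega_{z'}|(a,b)\,v^b\,db=\frac{S((\alpha+\alpha')/2)}{|1-z|\,|1-z'|}\,v^a .
\]
The first assertion follows because $(\log S)''>0$. Off the diagonal, $\omega_z\omega_{z'}=(y(z)+y(z'))\,\omega_{zz'}$, and $y(z)+y(z')=(1-zz')/((1-z)(1-z'))$. Now \eqref{eq:chain} follows from \eqref{eq:resolvent} and analytic continuation in $t$.
\end{proof}

For a skeleton $\sk$, let $K_\sk(w_1,w_2)$ be the sum of $W_\g(\chi(w_1),\chi(w_2))$ over its subdivisions $\g$. It is the integral of the factors $\omega$ at the corners of $\sk$ against the measures $\pm\CC$ on its edges. By Lemma \ref{lem:chain}, and the maximum principle at $0$ and $\infty$, it is holomorphic on $(\widehat\C\setminus\supp\nu_s)^2$.

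Define the \emph{excess} of a vertex by $\ex(v)=\deg v+\#\{\text{marks at }v\}-2$. A \textbf{tip} is a vertex of degree one with exactly one mark. Its edge is an untwisted cross edge. In a skeleton of rank $p\ge1$, tips have excess $0$, all other vertices have positive excess, and two tips have distinct edges. If there are $\iota\le2$ tips, then
\begin{equation}\label{eq:euler}
\sum_v\ex(v)=2p,\qquad r=V+p-1\le3p-1+\iota .
\end{equation}

\begin{lemma}\label{lem:count}
There are at most $(Cp)^p$ skeletons of rank $p\ge1$.
\end{lemma}

\begin{proof}
Let $H$ be an $r\times r$ GOE matrix, with off-diagonal variance $1/r$. By Wick's formula, $\mathbb E\tr H^{2r}$ is the sum of $r^{-p}$ over all pairings and twists of a $2r$-gon. The standard tail bound $\mathbb P(\|H\|>x)\le C^re^{-crx^2}$ gives $\mathbb E\tr H^{2r}\le C^r$. So there are at most $(2r+1)C^rr^p$ gluings with $r$ edges and rank $p$. Now use $r\le3p+1$.
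\end{proof}

\begin{prop}\label{prop:skeleton}
For all $p\ge0$,
\[
M_p(f_1,f_2)=\sum_{\sk\text{ of rank }p}\ \iint_{\Gamma_\eta\times\Gamma_\eta}f_1(1/w_1)f_2(1/w_2)K_\sk(w_1,w_2)\,[dw_1][dw_2].
\]
Moreover, $M_0(f_1,f_2)=\int f_1f_2\,d\nu_s$.
\end{prop}

\begin{proof}
Put $z_j=\chi(w_j)$ in Lemma \ref{lem:leaves} and integrate against $f_1(1/w_1)f_2(1/w_2)$ over $\Gamma^*\times\Gamma^*$. By \eqref{eq:G}, the left side becomes $\sum\xi^rW_\g[\G_{\xi t_1}f_1,\G_{\xi t_2}f_2]$. This converges locally uniformly for $|\xi|<2$ by \eqref{eq:crude}. The right side converges there by Lemma \ref{lem:chain} and the choice of $\Gamma^*$. The two sums have the same Taylor series, so they agree at $\xi=1$. Now deform the contours.

The only skeletons of rank zero are the empty one and a single untwisted cross edge. Hence $M_0$ does not depend on $t_1,t_2$. For $t_1=t_2=s$, it is $\lim_N\int\tr(f_1f_2)(A)\,\rho_s(dA)=\int f_1f_2\,d\nu_s$.
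\end{proof}

\subsection{Estimates for skeletons}\label{sec:estimates}

Let $w_1,w_2\in\Gamma_\eta$ and $z_j=\chi(w_j)$. In Case I, put
\[
\delta_j=\max\big(\big|\log|z_j|\big|,\eta^{1/3}\big),\qquad D=\eta+|\arg(w_1/w_2)|,
\]
with the argument in $[-\pi,\pi]$. In Case II, write $w_j=\Phi(\zeta_j)$.

\begin{prop}\label{prop:kernel}
Let $\sk$ be a skeleton of rank $p\ge1$. In Case I,
\[
|K_\sk|\le C^p\eta^{-2p}\cdot
\begin{cases}
\sqrt{\delta_1\delta_2}\,\eta^{1/3}D^{-4/3}&\text{if $\sk$ has two tips and }|w_1|\ne|w_2|,\\
D^{-2/3}&\text{otherwise.}
\end{cases}
\]
In Case II, $|K_\sk|\le C^p\eta^{1-3p}|1-\zeta_1\zeta_2|^{-2}$ if $\sk$ has two tips, and $|K_\sk|\le C^p\eta^{-3p}$ otherwise.
\end{prop}

\begin{proof}
The corner factors are bounded, so $|K_\sk|\le C^p\prod_e\|\CC_e\|$. Edges with $|t_e|<s$ have $\|\CC_e\|\le C$ by Lemma \ref{lem:chain}.

\emph{Case II.} Write $z=\chi(\Phi(\zeta))$ and $1/z'=\chi(\Phi(\zeta'))$, with $|\zeta|=|\zeta'|=e^{-\eta}$. Then \eqref{eq:chain}, \eqref{eq:Phi} and Lemma \ref{lem:chi}(3) give
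\begin{equation}\label{eq:caseII}
\frac{|1-zz'|}{|1-ww'|}\le\frac C{|1-\zeta\zeta'|}\le\frac C\eta .
\end{equation}
For the edge at a tip, $\zeta\zeta'=\zeta_1\zeta_2$. The result follows from \eqref{eq:euler}.

\emph{Case I.} Call an edge \emph{long} if its arguments lie on the same side of $\T$, and \emph{short} otherwise. If its sides lie in words $j$ and $j'$, put
\[
\Lambda_e=\min(\delta_j,\delta_{j'})/\eta\quad\text{if $e$ is long},\qquad
\Lambda_e=\max(\delta_j,\delta_{j'})^{-2}\quad\text{if $e$ is short}.
\]
We claim that $\|\CC_e\|\le C\Lambda_e$. By \eqref{eq:T}, $s/T(z)=1-\eta/|\alpha|$, and likewise for $z'$. So
\[
\lambda\le\exp\Big(-\frac\eta{2\min(|\alpha|,|\alpha'|)}-c(\alpha-\alpha')^2\Big)
\]
in Lemma \ref{lem:chain}. This proves the claim for long edges. For a short edge, put $a=\max(|\alpha|,|\alpha'|)\le|\alpha-\alpha'|$ and use $\eta/a+a^2\ge\max(a,\eta^{1/3})^2$.

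Next, direct the sides of word $j$ along the polygon if $|z_j|<1$, and against it otherwise. An edge is then long exactly when its two sides have the same direction. At an unmarked corner, one side enters and one leaves. Hence \emph{an unmarked vertex meets an even number of long edge-ends.}

Let $\Lambda_v$ be the product of $\Lambda_e$ over the edge-ends at $v$. We claim that, unless $v$ is a tip,
\begin{equation}\label{eq:vertex}
\Lambda_v\le C^{\deg v}\eta^{-2\ex(v)} .
\end{equation}
If $v$ is marked or has degree at least four, then $\deg v\le2\ex(v)$, and we use $\Lambda_e\le C/\eta$. Otherwise $v$ is unmarked and trivalent. If its three ends are short, we use $\Lambda_e\le\eta^{-2/3}$. If not, it has two long ends and one short end. The short end shares a corner with each long end, say in words $j$ and $j'$. Then $\Lambda_v\le(\delta_j/\eta)(\delta_{j'}/\eta)(\delta_j\delta_{j'})^{-1}=\eta^{-2}$. This proves \eqref{eq:vertex}.

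Let $\Lambda_0$ be the value of $\Lambda_e$ for an untwisted cross edge, and let $\CC_0$ be its measure. Since $\prod_e\Lambda_e=\prod_v\Lambda_v^{1/2}$, we obtain from \eqref{eq:euler} and \eqref{eq:vertex}
\begin{equation}\label{eq:tips}
|K_\sk|\le C^p\eta^{-2p}\big(\Lambda_0^{-1/2}\|\CC_0\|\big)^\iota ,
\end{equation}
where $\iota$ is the number of tips.

Suppose $|w_1|=|w_2|$, so that this edge is short. By \eqref{eq:chain} and H\"older continuity, $\|\CC_0\|\le C|w_1-w_2|^{-2/3}$. Also $\|\CC_0\|\le C\Lambda_0\le C\eta^{-2/3}$. Thus $\|\CC_0\|\le C\min(\Lambda_0,D^{-2/3})$, and the bracket in \eqref{eq:tips} is at most $CD^{-1/3}$.

Suppose $|w_1|\ne|w_2|$. Then $|1-w_1/w_2|\asymp D$. Comparing $1/z_2$ with $\bar z_1$, or $1/z_1$ with $\bar z_2$, H\"older continuity gives $|1-z_1/z_2|\le C(\min(\delta_1,\delta_2)+D^{1/3})$. Since $\delta_j\ge\eta^{1/3}$, formula \eqref{eq:chain} gives $\|\CC_0\|\le C\Lambda_0(\eta/D)^{2/3}$. The square of the bracket in \eqref{eq:tips} is therefore at most $C\sqrt{\delta_1\delta_2}\,\eta^{1/3}D^{-4/3}$. The bracket itself is then at most $CD^{-2/3}$. This covers all values of $\iota$.
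\end{proof}

\begin{prop}\label{prop:Mp}
In both cases, for $p,d\ge1$ and $f_1,f_2\in\PP_d$,
\[
|M_p(f_1,f_2)|\le\Big(\frac{Cd^{\gamma_*}}{\log(p+1)}\Big)^p\|f_1\|\,\|f_2\| .
\]
\end{prop}

\begin{proof}
Let $\|f_1\|=\|f_2\|=1$. We apply the Schur test to the kernels in Proposition \ref{prop:kernel}. In Case II we use $\int|1-\zeta_1\zeta_2|^{-2}|d\zeta_2|\le C/\eta$. In Case I we have $\delta_j\le C\varpi(w_j)$ by Lemma \ref{lem:chi}, and $\int\eta^{1/3}D^{-4/3}|dw_2|\le C$. The kernel $D^{-2/3}$ is integrable, which suffices for $s\ne4$. For $s=4$, let $x_j\in[-\pi,\pi]$ be the argument of $-w_j$. Then $\varpi(w_j)\ge c|x_j|^{1/3}$ and
\[
\int D^{-2/3}\,|x_1x_2|^{-1/6}\,|x_2|^{-1/2}\,dx_2\le C|x_1|^{-1/2},
\]
which is the Schur test with this weight. Together with Lemmas \ref{lem:growth} and \ref{lem:count}, this gives
\begin{equation}\label{eq:Mpeta}
|M_p|\le(Cp)^p\eta^{-\gamma_*p}e^{Cd\eta}.
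\end{equation}
The coefficients of $\G_{t_j}f_j$ are at most $C^d$ by Lemma \ref{lem:growth}, and $r\ge p$ for every gluing. So \eqref{eq:crude} also gives, for a constant $C_1$,
\begin{equation}\label{eq:Mpcrude}
|M_p|\le e^{C_1d^2}\min\big(1,(4sd^2)^p/p!\big).
\end{equation}

For $p\le d$, take $\eta=\eta_0p/d$ in \eqref{eq:Mpeta} to get $(Cd^{\gamma_*}/p)^p$. For $p\ge d^2$, \eqref{eq:Mpcrude} gives $(Cd^2/p)^p$. Now let $d<p<d^2$, so that $\log(p+1)\le2\log(d+1)$. If $p\le C_1d^2/\log(d+1)$, take $\eta=\eta_0$ to get $(Cp)^p$. Otherwise \eqref{eq:Mpcrude} gives $(d+1)^p$. Each of these bounds implies the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion} for $\SO(N)$, $\Sp(N)$ and $\U(N)$]
Let $Q_p(f)=\sum_{t_1,t_2}\pm M_p(f,f^\#)$, as in \eqref{eq:four}. Proposition \ref{prop:Mp} gives the bounds, using Case I for $s\ge4$ and Case II for $s<4$. Since $M_0$ does not depend on $t_1,t_2$, we have $Q_0=0$. A gluing without twists is an orientable surface of genus $p/2$, so only even $p$ occur for $\U(N)$. The series for $\SO(N)$ and $\Sp(N)$ are the same, and their sum is nonnegative at $\epsilon=1/N$ and at $\epsilon=-1/(2N)$. Hence $Q_1=0$.
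\end{proof}

\section{Limit theorems for the Segal--Bargmann transform}

We now compute the leading behavior of $M_p$ for two sequences of test polynomials, and deduce the main theorems. In Sections \ref{sec:bulk} and \ref{sec:edge}, the group is $\SO(N)$, $\Sp(N)$ or $\U(N)$, the rank $p\ge1$ is fixed, $\eta=1/d$, and constants may depend on $p$.

\subsection{Monomials}\label{sec:bulk}

Let $n_p$ be the number of fixed-point-free involutions of $\mathbb Z/2p\mathbb Z$ whose product with the shift $k\mapsto k+1$ is a single cycle. By the Harer--Zagier formula \cite{HZ},
\[
n_p=\frac{(2p)!}{2^p(p+1)!}\quad\text{for even }p,\qquad n_p=0\quad\text{for odd }p .
\]

\begin{prop}\label{prop:bulk}
For $w\in\T$, put $z_1=\chi(w)$, $z_2=1/\bar z_1$ and $h_j=(s-t_j)\ell_s(z_j)/\ell_{t_j}(z_j)$. Then
\[
\lim_{d\to\infty}d^{-2p}M_p(u^d,u^{-d})=\frac{n_p}{(2p)!}\int(h_1+h_2)^p\,d\nu_s .
\]
\end{prop}

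\begin{proof}
We use Case I. Since $K_\sk$ is holomorphic at $0$ and $\infty$, only the circles $|w_1|<1<|w_2|$ contribute.

For almost every fixed pair of arguments of $w_1$ and $w_2$, all edge measures stay bounded as $d\to\infty$, by \eqref{eq:chain} and Lemma \ref{lem:chi}(1). By Proposition \ref{prop:kernel} and dominated convergence, skeletons with fewer than two tips contribute $o(d^{2p})$.

For a skeleton with two tips, write $w_1=e^{-1/d+i\theta}$ and $w_2=w_1e^{x/d}$, with $\Real x=2$. Its contribution is
\begin{equation}\label{eq:bulkint}
-\frac1{4\pi^2d}\int_0^{2\pi}\int_{|\Imag x|\le\pi d}e^xK_\sk\;d(\Imag x)\,d\theta,
\qquad\text{where }|K_\sk|\le Cd^{2p+1}|x|^{-4/3}.
\end{equation}
It is therefore enough to find the limit of $d^{-2p-1}K_\sk$ for fixed $x$ and almost every $\theta$. By \eqref{eq:chain}, only untwisted cross edges can be unbounded, and only if $e^{i\theta}\in\supp\nu_s$. In that case put
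\[
m=s(y(z_1)-y(z_2))=s\varrho(e^{i\theta})>0,
\]
where $z_1,z_2$ now denote the limiting points, so that $z_2=z_1e^m$. The signed measure on such an edge, directed along word 1 and divided by $d$, converges in total variation to
\begin{equation}\label{eq:bulkedge}
-\frac{sm}x\,e^{m(b-a)}\,da\,db .
\end{equation}

\emph{The contributing skeletons.} An unmarked vertex meets an even number of cross edge-ends, because the word changes across each of them. This number is at most $2\ex(v)$. By \eqref{eq:euler}, there are at most $2p+1$ untwisted cross edges. In the case of equality, each unmarked vertex is either four-valent with four such ends, or trivalent with two such ends. The third edge at a trivalent vertex is a self edge. It is untwisted by the parity rule in the proof of Proposition \ref{prop:kernel}, and it joins two trivalent vertices.

Contracting these self edges leaves a skeleton with $2p+1$ untwisted cross edges, two tips, and $p$ four-valent vertices whose corners alternate between the words. Conversely, each such vertex may be kept, or split by a self edge of word 1, or split by a self edge of word 2.

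Number the edges of a contracted skeleton $0,\dots,2p$ along word 1, and let corner $k$ lie between edges $k-1$ and $k$. The vertices pair these $2p$ corners by an involution $\sigma$. Word 2, read backwards, passes from edge $k-1$ to edge $\sigma(k)$, and it must visit every edge. So the number of contracted skeletons is $n_p$.

\emph{The weights.} By \eqref{eq:bulkedge}, the time integrals factor. The tip at the start of word 1 has weight
\[
\int_0^1\omega_{z_1}(0,a)\,\omega_{z_2}(a,0)\,e^{-ma}\,da=\frac{z_2-z_1}{m(1-z_1)(1-z_2)}=-\frac1s,
\]
and the other tip has the same weight. Choose logarithms $L_1$ of $z_1$ and $L_2=L_1+m$ of $z_2$. At the other vertices, the exponentials in \eqref{eq:bulkedge} turn each corner factor $\omega_{z_j}(a,b)$ into $e^{L_j(b-a)}\omega_{z_j}(a,b)$. This is a convolution kernel on $\mathbb R/\mathbb Z$, with eigenvalues $-(L_j+2\pi in)^{-1}$. Put
\[
\Sigma_{kl}=\sum_{n\in\mathbb Z}(L_1+2\pi in)^{-k}(L_2+2\pi in)^{-l}.
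\]
A four-valent vertex has weight $\Sigma_{22}$. A trivalent vertex has weight $-\Sigma_{21}$ or $-\Sigma_{12}$, according as its self edge lies in word 1 or word 2, whatever the time on that edge. Since $\omega_z(a,b)\omega_z(b,a)=q(z)$ off the diagonal, an untwisted self edge of word $j$ has total signed mass $-t_j/\ell_{t_j}(z_j)$.

With symmetric summation, $\sum_n(L_j+2\pi in)^{-1}=-y(z_j)$, and $\sum_n(L_j+2\pi in)^{-2}=q(z_j)$. Partial fractions give
\[
\Sigma_{11}=-\frac1s,\quad \Sigma_{21}=\frac{\ell_s(z_1)}{sm},\quad\Sigma_{12}=-\frac{\ell_s(z_2)}{sm},\quad\Sigma_{22}=\frac{\ell_s(z_1)+\ell_s(z_2)}{sm^2}.
\]
The three choices at a vertex thus have total weight
\[
\Sigma_{22}-\frac{t_1\Sigma_{21}^2}{\ell_{t_1}(z_1)}-\frac{t_2\Sigma_{12}^2}{\ell_{t_2}(z_2)}=\frac{h_1+h_2}{s^2m^2}.
\]
Hence the sum of $d^{-2p-1}K_\sk$ over skeletons with two tips tends to $-n_p\,\varrho\,(h_1+h_2)^px^{-2p-1}$. Insert this in \eqref{eq:bulkint} and use $\frac1{2\pi}\int e^xx^{-2p-1}\,d(\Imag x)=1/(2p)!$.
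\end{proof}

\subsection{Polynomials concentrated at an endpoint}\label{sec:edge}

Let $s<4$. Define $f_d$ by
\[
f_d(1/w)=i\,\frac{w+w_+}{w-w_+}\big(B(\zeta)^d-2+B(\zeta)^{-d}\big),\qquad w=\Phi(\zeta).
\]
The bracket is invariant under $\zeta\mapsto1/\zeta$, so it is a rational function of $w$. Its only poles are at $0$ and $\infty$, of order $d$, and it vanishes at $w_+$. Thus $f_d\in\PP_d$. Since $f_d$ is real on the support, $f_d^\#=f_d$. At $\zeta=e^{i\varphi}$, $0\le\varphi\le\pi$, we have $|f_d(1/w)|\le C\min(d^2,\varphi^{-2})$ and $d\nu_s\le C\varphi^2d\varphi$. Consequently
\begin{equation}\label{eq:fdnorm}
\|f_d\|^2_{L^2(\nu_s)}\le Cd .
\end{equation}

\begin{prop}\label{prop:edge}
The limit $a_p=\lim_{d\to\infty}d^{-3p-1}Q_p(f_d)$ exists. It is nonnegative, it vanishes for odd $p$, and $a_2>0$.
\end{prop}

\begin{proof}
We use Case II. Write $\zeta_j=e^{-x_j/d}$, with $\Real x_j=1$ and $|\Imag x_j|\le\pi d$, and put $b_0=B'(1)>0$. By \eqref{eq:Phi}, $|f_d(1/w)\,dw/w|\le C|dx|/|x|$. For bounded $x$,
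\begin{equation}\label{eq:fdlimit}
f_d(1/w)\frac{dw}w\longrightarrow4i\,\big(e^{b_0x}-2+e^{-b_0x}\big)\frac{dx}x .
\end{equation}
By Proposition \ref{prop:kernel}, skeletons with fewer than two tips contribute $O(d^{3p}\log^2d)$ to $M_p(f_d,f_d)$. For the others, the Schur test shows that the region where $|x_1|$ or $|x_2|$ exceeds $R$ contributes $O(d^{3p+1}R^{-1/2})$. We may therefore take limits with $x_1,x_2$ bounded. Then $w_j\to w_+$ and $z_j\to z_+$.

Edges with $|t_e|<s$ stay bounded. So do twisted edges, because $w_+^2\ne1$. For the remaining edges, Lemma \ref{lem:chi}(3) gives
\[
y(z_j)-y(z_+)\sim c_1x_j/d,\qquad \log(w_j/w_+)\sim c_2x_j^2/d^2,
\]
with $c_1c_2\ne0$, both sides being holomorphic in $x_j/d$. Hence
\[
\frac1d\,\frac{y(z_j)-y(z_{j'})}{1-w_j/w_{j'}}\longrightarrow\frac{\lambda_0}{x_j+x_{j'}},\qquad\lambda_0=-c_1/c_2,
\]
where the quotient is defined by continuity if $x_j=x_{j'}$. We have $\lambda_0>0$. Indeed,
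\begin{equation}\label{eq:poisson}
\frac{y(z)+y(\bar z)}{1-|w|^2}=\int\frac{\nu_s(du)}{|1-wu|^2},\qquad z=\chi(w),
\end{equation}
and for real $x_j=x_{j'}$ we have $1/z_j=\bar z_j$, so the quotient above is this positive quantity. By \eqref{eq:chain}, the signed measure on an untwisted edge with $t_e=s$, divided by $d$, tends to $-s^2\lambda_0(x_j+x_{j'})^{-1}\,da\,db$.

Thus only skeletons with $3p+1$ edges contribute, all untwisted and with $t_e=s$. For these, $p$ is even, and there are two tips and $2p$ trivalent vertices. A tip has weight $q(z_+)=-1/s$. A trivalent vertex has weight
\[
\int_{[0,1]^3}\omega_{z_+}(a,b)\,\omega_{z_+}(b,v)\,\omega_{z_+}(v,a)\,da\,db\,dv=y(z_+)q(z_+),
\]
which is nonzero and purely imaginary. Therefore
\[
d^{-3p-1}K_\sk\longrightarrow-s^{4p}\lambda_0^{3p+1}|y(z_+)|^{2p}\prod_e\frac1{x_{j(e)}+x_{j'(e)}} .
\]
Give each edge a positive length. Let $\mathrm{Vol}_\sk(l_1,l_2)$ be the volume of the set of assignments for which word $j$ has total length at most $l_j$, for $j=1,2$. This function is continuous, is positive when $l_1,l_2>0$, and vanishes otherwise. Its Laplace transform is $(x_1x_2)^{-1}\prod_e(x_{j(e)}+x_{j'(e)})^{-1}$. By \eqref{eq:fdlimit} and Laplace inversion, the skeleton contributes
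\[
16s^{4p}\lambda_0^{3p+1}|y(z_+)|^{2p}\,\mathrm{Vol}_\sk(b_0,b_0)>0
\]
to the limit of $d^{-3p-1}M_p(f_d,f_d)$.

Now take the alternating sum over $t_1,t_2$. A skeleton without self edges in some word cancels. A skeleton with self edges in both words contributes only for $t_1=t_2=s$. Hence $a_p\ge0$. For $p=2$ such a skeleton exists: take the contracted skeleton counted by $n_2=1$, and split one of its four-valent vertices in word 1 and the other in word 2.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

The arguments below apply to all four families, since Proposition \ref{prop:SU} extends Propositions \ref{prop:bulk} and \ref{prop:edge}, and the bound on $M_p$, to $\SU(N)$.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
At $z=\chi(w)$ we have $w\psi_s'(w)=q/\ell_s$, so $h=\tau\ell_s/\ell_{s-\tau}$. Thus $h_1\in\{0,h\}$ and $h_2\in\{0,\bar h\}$ in Proposition \ref{prop:bulk}. Since $|sq|\le1$ by \eqref{eq:T}, $h$ is bounded and
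\[
\Real(q/\ell_s)\le\frac1{2s}<\Real\frac1\tau .
\]
So $\Real h>0$ wherever $\ell_s\ne0$.

By Proposition \ref{prop:Mp} in Case I, we may pass to the limit term by term in \eqref{eq:four}. The odd terms tend to zero, and
\[
\sum_{p\text{ even}}\frac{\kappa^p(h_1+h_2)^p}{2^p(p+1)!}=\int_{-1/2}^{1/2}e^{\kappa x(h_1+h_2)}\,dx .
\]
The alternating sum of the four integrands is $|e^{\kappa xh}-1|^2$.
\end{proof}

One more computation is needed for small degrees.

\begin{lemma}\label{lem:u2}
$Q_2(u^2)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $g=\G_{s-\tau}u^2=e^{-\tau}u^2-\tau e^{-(s+\tau)/2}u$. Put $F=\tr(A^2-e^{-\tau\Delta/2}g_N)$ and $\Psi=e^{s\Delta/2}F$. Expanding $\exp(s\sum\wX_1\wX_2)$ as a sum of squares, as in the Taylor isometry of \cite{Driver}, gives
\[
E_N(u^2)^2\ge\int|F|^2\,d\rho_s\ge\frac{s^2}2\sum_X|\wX^2\Psi(I)|^2 .
\]
Write $v_k=\tr A^k$. By the magic formulas, $\Delta$ preserves the span of $1,v_1,v_1^2,v_2$. Up to errors $O(1/N)$ in the coefficients,
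\[
\Delta v_1=-v_1,\qquad\Delta v_1^2=-2v_1^2,\qquad\Delta v_2=-2v_2-2v_1^2 .
\]
To the same accuracy, $\Psi=\tau e^{-s}(v_1-v_1^2)$. So for traceless $X$, we have $\wX^2\Psi(I)=(-\tau e^{-s}+O(1/N))\tr X^2$. Choose a basis with at most one element of nonzero trace. It has at least $cN^2$ traceless elements, each with $|\tr X^2|\ge cN^{-2}$. Hence $E_N(u^2)^2\ge cN^{-2}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that for every $d\ge2$, some nonzero $f\in\PP_d$ satisfies
\[
Q_2(f)\ge cd^{2\gamma}\|f\|^2_{L^2(\nu_s)}.
\]
For large $d$ and $s\ge4$, take $f=u^d$. By Proposition \ref{prop:bulk}, $d^{-4}Q_2(u^d)\to\frac1{12}\int|h|^2\,d\nu_s>0$. For large $d$ and $s<4$, take $f=f_d$ and use \eqref{eq:fdnorm} and Proposition \ref{prop:edge}. For the finitely many remaining $d$, use Lemma \ref{lem:u2}.

With $x=|\epsilon|d^\gamma$, Theorem \ref{thm:expansion} now gives
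\[
cx^2-\sum_{p\ge3}A_px^p\le\mathcal E_N(d)^2\le\sum_{p\ge2}A_px^p .
\]
This proves the upper bound for $x\le L$, and the lower bound for $x\le x_0$ with some $x_0>0$. For $x_0<x\le L$ and $N$ large, apply the lower bound at the largest $d'$ with $|\epsilon|(d')^\gamma\le x_0$, and use that $\mathcal E_N(d)$ is nondecreasing in $d$.

Suppose that $d_N^\gamma/N\to\infty$. Given $\kappa>0$, choose $d'_N$ with $|\epsilon|(d'_N)^\gamma\to\kappa$, so that eventually $d'_N\le d_N$. If $s\ge4$, then $\liminf\mathcal E_N(d_N)^2$ is at least the limit in Theorem \ref{thm:critical}. That limit tends to infinity with $\kappa$, because $\Real h>0$. If $s<4$, then Theorem \ref{thm:expansion}, \eqref{eq:fdnorm} and Proposition \ref{prop:edge} give, by dominated convergence,
\[
E_N(f_{d'_N})^2/d'_N\longrightarrow\sum_{p}a_p\kappa^p\ge a_2\kappa^2 .
\]
So $\liminf\mathcal E_N(d_N)^2\ge c\kappa^2$. Let $\kappa\to\infty$.
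\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
The linear operator $f\mapsto\mathbf B_{s,\tau}[\Pi_{d_N}f]_N-[\mathscr G_{s,\tau}\Pi_{d_N}f]_N$ on $L^2(\nu_s)$ has norm $\mathcal E_N(d_N)$. These operators tend to zero on each Laurent polynomial, and Laurent polynomials are dense. By the uniform boundedness principle, they tend to zero on every $f$ exactly when their norms are bounded. Now apply Theorem \ref{thm:main}, along subsequences.
\end{proof}

\section{The Segal--Bargmann transform on $\SU(N)$}\label{sec:SU}

We finish by comparing $\SU(N)$ with $\U(N)$. Formula \eqref{eq:four} holds for both groups, and superscripts will indicate which is meant.

\begin{prop}\label{prop:SU}
The form $M^{\SU}_{t_1,t_2}(\G_{t_1}f_1,\G_{t_2}f_2)$ is a power series $\sum_p\epsilon^pM_p^{\SU}(f_1,f_2)$ in even powers of $\epsilon$, with $M_0^{\SU}=M_0^{\U}$. In both cases of Section \ref{sec:notation}, for $f_1,f_2\in\PP_d$,
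\[
|M_p^{\SU}(f_1,f_2)-M_p^{\U}(f_1,f_2)|\le A'_p\,d^{\gamma_*p-1}\|f_1\|\,\|f_2\|,\qquad\text{where }(A'_p)^{1/p}\to0 .
\]
\end{prop}

\begin{proof}
An orthonormal basis for $\mathfrak u(N)$ is obtained by adjoining the central element $iI/N$ to one for $\mathfrak{su}(N)$. Its vector field acts on $g_N$ as $i\epsilon\partial$, where $\partial=u\,d/du$. Hence
\begin{equation}\label{eq:SU}
M^{\SU}_{t_1,t_2}=M^{\U}_{t_1,t_2}\circ\exp\Big(\frac{\epsilon^2}2\big(t_1\partial^2\otimes1+t_2\,1\otimes\partial^2+2s\,\partial\otimes\partial\big)\Big).
\end{equation}
For $t\in\{t_1,t_2\}$, let $\mathcal A_t=\G_t^{-1}\partial\,\G_t$, which preserves $\PP_d$. We claim that $\|\mathcal A_t\|\le Cd^{\gamma_*-1/2}$ on $\PP_d$.

As power series in $z$ or $1/z$, we have $\G_tR_{\phi_s(z)}=R_{\phi_t(z)}$. Applying $z\,d/dz$ gives $\ell_s\,\G_t\partial R_{\phi_s(z)}=\ell_t\,\partial R_{\phi_t(z)}$. Therefore
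\[
\mathcal A_tf=\int_{\Gamma_\eta}f(1/w)\,\frac{\ell_s(\chi(w))}{\ell_t(\chi(w))}\,\partial R_w\,[dw],\qquad\partial R_w(u)=\frac{wu}{(1-wu)^2}.
\]
The quotient is bounded by \eqref{eq:T}. Take $\eta=\eta_0/d$. Then $\int_{\Gamma_\eta}|f(1/w)|\,|dw|\le C\|f\|$ by Lemma \ref{lem:growth}. In Case I, $\|\partial R_w\|\le C\eta^{-3/2}$. In Case II, $|1-wu|\ge c\eta^2$ on the support by \eqref{eq:Phi}, and $\int|1-wu|^{-2}\,\nu_s(du)\le C/\eta$ by \eqref{eq:poisson} and \eqref{eq:caseII}. So $\|\partial R_w\|\le C\eta^{-5/2}$. This proves the claim.

By Propositions \ref{prop:skeleton} and \ref{prop:Mp}, the form $M_p^{\U}$ has norm at most $A_pd^{\gamma_*p}$ on $\PP_d$ for all $p\ge0$, where $\sum A_px^p$ is entire. Expanding \eqref{eq:SU} bounds the norm of $M_p^{\SU}-M_p^{\U}$ by
\[
\sum_{1\le n\le p/2}\frac{(Cd^{2\gamma_*-1})^n}{n!}\,A_{p-2n}\,d^{\gamma_*(p-2n)} .
\]
We may thus take for $A'_p$ the Taylor coefficients of $e^{Cx^2}\sum A_px^p$.
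\end{proof}

Theorem \ref{thm:expansion} for $\SU(N)$ follows at once. The gain of a factor $1/d$ shows that the limits in Propositions \ref{prop:bulk} and \ref{prop:edge} are the same for $\SU(N)$ as for $\U(N)$. This completes the proofs of the main theorems.

\end{document}
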